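# Convergence of Backpropagated Gradients for Discontinuous Dynamics with Intersecting Switching Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Systems with dry friction, relays, or unilateral constraints are commonly optimized by differentiating a smoothed simulation. Stewart and Anitescu proved that, for a single switching surface, the resulting gradients converge if the time step is small relative to the smoothing width. We prove convergence for any number of intersecting surfaces, with no assumption on the number or type of the switching events. The limits of the backpropagated Jacobians form a conservative Jacobian of the exact flow, so they equal its derivative almost everywhere. The step-size condition cannot be relaxed. We deduce guarantees for gradient descent on the exact cost, and we extend the result to penalized constraints.

## I. Introduction

Many models in mechanics and control have a discontinuous right-hand side. To tune such a model or its controller, one usually replaces each discontinuity by a transition of width $\lambda$, integrates with a time step $h$, and backpropagates through the result [1], [2]. Convergence of the simulated trajectories does not imply convergence of their derivatives.

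Stewart and Anitescu [3] showed that differentiating a time-stepping scheme gives errors that do not vanish with $h$, and that smoothing repairs this when $h=o(\lambda)$. Their convergence analysis follows a trajectory through its encounters with a single switching surface, and requires the endpoints to lie off that surface.

Later results also rely on the structure of the events. Smoothed derivatives are studied in [4] under regularity conditions on the trajectory. Intersecting surfaces are treated in [5] when all of them are crossed transversally. Finite elements with switch detection [6], [7] recover correct sensitivities by moving the grid to the switching times. The recent analysis in [8] assumes separated transversal crossings, and notes that grazing, sliding, and simultaneous crossings need different arguments. For reflected paths, [9] obtains directional derivatives under a condition on how the boundary is visited. To our knowledge, it has remained open whether smoothed gradients are consistent when events are simultaneous, degenerate, or infinite in number. This matters because an optimizer has no control over the events it meets.

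*Conservative Jacobians* [10] are a natural tool for this question, since they allow errors on exceptional sets and still support gradient methods. Flows of path-differentiable Lipschitz vector fields admit conservative Jacobians [11], and limits of gradients of definable families are conservative [12]. Neither result applies here: our vector fields are discontinuous, and their flows need not be definable.

In this paper, we answer the question positively. Our contributions are the following.

1. We prove that the limits of the backpropagated Jacobians form a conservative Jacobian of the exact flow (Theorem 1). Our assumptions concern only the model data and the smoothing. For one surface, the structural assumption is Filippov's classical uniqueness condition.
2. We deduce convergence to the true derivative for almost every parameter, for arbitrary ratios between the smoothing widths of different surfaces. We also show that $h=o(\lambda)$ cannot be weakened to $h=O(\lambda)$.
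3. We obtain guarantees, in terms of the exact cost, for gradient descent with vanishing smoothing.
4. We extend the result to penalized unilateral constraints, including oblique ones.

Our structural assumption adapts the norm condition of Dupuis and Ishii [13]. For mechanical systems, we verify it using the finite length of products of projections, due to Güntürk and Thao [14]. The main new step is a comparison between computed and exact sensitivities, viewed as functions of bounded variation, that never enumerates the events.

Section II describes the model and its discretization, and Section III recalls conservative Jacobians. Section IV contains the main result, which Section V applies to optimization. Section VI treats unilateral constraints, and Section VII gives examples.

*Notation.* We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the $1$-norm. Index sets in subscripts select components, rows, or columns. BV stands for bounded variation. For a BV function $w$ of time, $dw$ is its derivative measure and $w(t\pm)$ are its one-sided limits. A relation between measures holds *off a set* if it holds after restriction to the complement of that set.

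## II. Problem formulation

### A. System dynamics

Given switching functions $c:\mathbb R^n\to\mathbb R^q$ and bounds $\bar m_i>0$, we consider
$$\dot x=F(x,m):=f(x)+H(x,m),\qquad m\in M(x),\qquad t\in[0,T],\tag{1}$$
where $M(x)=\prod_iM_i(x)$ and
$$M_i(x)=\begin{cases}\{0\}&c_i(x)<0,\\ [0,\bar m_i]&c_i(x)=0,\\ \{\bar m_i\}&c_i(x)>0.\end{cases}$$
A solution is a Lipschitz $x$ together with a measurable $m$ satisfying (1) almost everywhere. Piecewise smooth systems take this form after multi-affine interpolation of their modes [7]. Time, design parameters, and running costs can be appended to the state.

**Assumption 1.** The maps $c$ and $H$ are $C^2$. The map $f$ is locally Lipschitz and has a convex-valued conservative Jacobian $\mathcal J_f$ (see Section III). Moreover, $|F(x,m)|\le C(1+|x|)$ for $m\in\prod_i[0,\bar m_i]$.

Thus $f$ may contain saturations or ReLU networks. The growth bound serves only to keep trajectories bounded, so its constant may depend on the design parameters. Define
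$$I(x)=\{i:c_i(x)=0\},\qquad B=-\partial_mH,\qquad W(x,m)=Dc(x)B(x,m).$$
We call a vector $z$ *tangent at $x$* if $\langle\nabla c_i(x),z\rangle=0$ for all $i\in I(x)$.

**Assumption 2.** For every $\bar x$ there are a set $P\subset I(\bar x)$, a norm $V$ on $\mathbb R^P$, and $\tau_0>0$ such that, for all $m\in M(\bar x)$:

(a) $\langle\nabla c_i(\bar x),F(\bar x,m)\rangle\ne0$ for $i\in I(\bar x)\setminus P$;

(b) $V\big(a-\tau_0a_iW_{Pi}(\bar x,m)\big)\le V(a)-\tau_0|a_i|$ for all $a\in\mathbb R^P$ and $i\in P$.

The surfaces in (a) are *crossed* transversally. Those in $P$ may be crossed, grazed, or slid along. Condition (b) holds in two standard situations.

**Lemma 1.** A norm $V$ as in (b) exists in each of the following cases.

1. $W_{PP}(\bar x,m)=S\Lambda(m)$, with $S$ symmetric positive definite and $\Lambda(m)$ positive diagonal.
2. There are weights $\omega_i>0$ such that $\omega_iW_{ii}>\sum_{l\in P\setminus\{i\}}\omega_l|W_{li}|$ for all $i\in P$ and $m\in M(\bar x)$.

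*Proof.* See Appendix A. ∎

The first case covers mechanisms with scalar dry friction elements. There, $W=\mathsf J\mathsf M^{-1}\mathsf J^\top\operatorname{diag}(2\mu_i)$, where $\mathsf M$ is the mass matrix and $\mu_i>0$ are the friction levels. The rows of $\mathsf J$ give the sliding speeds, and the active rows must be independent. The second case covers weakly coupled relays.

If $q=1$ and $H$ is affine in $m$, Assumption 2 says that $\langle\nabla c,F(\cdot,0)\rangle>0$ or $\langle\nabla c,F(\cdot,\bar m)\rangle<0$ at each point of the surface. This is Filippov's uniqueness condition [15].

### B. Smoothing and discretization

We replace each step function by a profile $\rho_i$.

**Assumption 3.** Each $\rho_i:\mathbb R\to[0,\bar m_i]$ is Lipschitz and nondecreasing, with limits $0$ and $\bar m_i$. Its derivative is BV, and $\xi\rho_i'(\xi)\to0$ as $|\xi|\to\infty$. Both one-sided derivatives are positive wherever $0<\rho_i<\bar m_i$.

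Logistic, arctangent, and clipped linear profiles all qualify. A discretization $\pi=(N,\lambda_1,\dots,\lambda_q)$ has step $h=T/N$ and resolution
$$\varepsilon(\pi)=\max_i\lambda_i+h/\min_i\lambda_i .$$
A *run* is a sequence
$$x_{j+1}=x_j+hv_j,\quad v_j=F(x_j,m_j),\quad m_{j,i}=\rho_i(\xi_{j,i}),\quad \xi_{j,i}=c_i(x_j)/\lambda_i.\tag{2}$$

### C. Backpropagated Jacobians

Write $B_j=B(x_j,m_j)$. Automatic differentiation of (2), in forward or reverse mode, evaluates the recursion
$$Y_{j+1}=Y_j+hA_jY_j-hB_j\Theta_jDc(x_j)Y_j.\tag{3}$$
Here $A_j\in\mathcal J_f(x_j)+\partial_xH(x_j,m_j)$ and $\Theta_j=\operatorname{diag}(\theta_{j,i})$, where $\lambda_i\theta_{j,i}$ is any number between the one-sided derivatives of $\rho_i$ at $\xi_{j,i}$. Let $\mathcal J^\pi(x_0)$ be the set of matrices $Y_N$ obtained from $Y_0=\mathrm{Id}$. We study the limit set
$$\mathcal D(x)=\Big\{\lim_kZ^k:\ Z^k\in\mathcal J^{\pi^k}(x_0^k),\ x_0^k\to x,\ \varepsilon(\pi^k)\to0\Big\}.\tag{4}$$

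## III. Conservative Jacobians

**Definition 1** ([10])**.** Let $\varphi$ be locally Lipschitz. A set-valued map $\mathcal J$ with nonempty values, closed graph, and local bounds is a *conservative Jacobian* of $\varphi$ if, for every absolutely continuous path $\gamma$ and almost every $s$,
$$\tfrac{d}{ds}\varphi(\gamma(s))=Z\gamma'(s)\qquad\text{for all }Z\in\mathcal J(\gamma(s)).\tag{5}$$

It suffices to check (5) on Lipschitz paths. Indeed, write $\gamma=\tilde\gamma\circ\ell$ with $\ell$ the arclength. Then $\ell'=0$ almost everywhere on the preimage of any null set, and both sides of (5) vanish where $\ell'=0$.

We use three facts from [10].

- Conservative Jacobians are preserved by convex hulls and obey the chain rule for compositions.
- They equal the singleton $\{D\varphi\}$ almost everywhere.
- For scalar $\varphi$, their convex hull contains the Clarke subdifferential.

## IV. Differentiating the flow

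Assumptions 1–3 are in force throughout Sections IV and V. Initial states range over a bounded set, so all runs stay in a compact set and have bounded speed. The resolution $\varepsilon=\varepsilon(\pi)$ is sufficiently small. Constants $C$ do not depend on $\pi$ or on the choices in (3).

### A. A local norm

Fix $\bar x$, take $P$ and $V$ from Assumption 2, and let $\mathcal W=\operatorname{conv}\{W_{PP}(\bar x,m):m\in M(\bar x)\}$. By convexity, inequality (b) holds for all matrices in $\mathcal W$, and with any $\tau\in[0,\tau_0]$ in place of $\tau_0$.

**Lemma 2.** Let $\bar W\in\mathcal W$ and $a,\eta\in\mathbb R^P$.

1. If $\eta_i=\tau_ia_i$ with $0\le\tau_i\le\tau_0/q$, then $V(a-\bar W\eta)\le V(a)-|\eta|_1$.
2. If $a_i\eta_i\ge0$ for all $i$, then $\langle\sigma,\bar W\eta\rangle\ge|\eta|_1$ for some $\sigma\in\partial V(a)$.
3. Every principal submatrix of $\bar W$ is invertible.

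*Proof.* For 1), note that $a-\bar W\eta$ is the average of the vectors $a-|P|\tau_ia_i\bar W_{Pi}$, and use convexity.

For 2), choose signs $\varsigma_i\in\{\pm1\}$ with $\varsigma_ia_i\ge0$ and $\varsigma_i\eta_i\ge0$. By (b) and the subgradient inequality, every $\sigma\in\partial V(a+\delta\varsigma)$ with $\delta>0$ satisfies $\varsigma_i\langle\sigma,\bar W_{Pi}\rangle\ge1$ for all $i$. Take a limit of such subgradients as $\delta\downarrow0$.

For 3), suppose that $a=\bar W\eta$ vanishes on the support of $\eta$. Applying 2) to $-\eta$ gives $-V(a)=-\langle\sigma,a\rangle\ge|\eta|_1$. Hence $\eta=0$. ∎

By continuity, there is a closed ball $\Omega$ around $\bar x$ such that the following hold for $x\in\Omega$ and $m$ sufficiently close to $M(\bar x)$:

- $c_i(x)\neq0$ for $i\notin I(\bar x)$, and $Dc_P(x)$ has full row rank;
- for $i\in I(\bar x)\setminus P$, the quantity $\langle\nabla c_i(x),F(x,m)\rangle$ has a fixed sign and is bounded away from zero;
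- some $\bar W\in\mathcal W$ satisfies $V\big((W_{PP}(x,m)-\bar W)\eta\big)\le\frac12|\eta|_1$ for all $\eta$.

Choose $K$ such that $|B_P(x,m)\eta|\le(K/2-1)|\eta|_1$ for these $(x,m)$, and set
$$\|w\|_x=|w|+K\,V(Dc_P(x)w).$$
We call these data a *chart* at $\bar x$.

### B. Estimates for the discrete scheme

Let $\mathcal I_{j,i}$ be the closed interval with endpoints $\xi_{j,i}$ and $\xi_{j+1,i}$. Diagonal matrices $\Theta_j$ are *gains* of a run if $\lambda_i\theta_{j,i}$ lies between the infimum and the supremum of the one-sided derivatives of $\rho_i$ on $\mathcal I_{j,i}$. The matrices in (3) are gains. There are also *secant gains* $\bar\Theta_j$, which satisfy
$$\Delta m_j:=m_{j+1}-m_j=h\bar\Theta_jg_j,\qquad g_j:=\frac{c(x_{j+1})-c(x_j)}h=Dc(x_j)v_j+O(h).$$
Let $\mu_i$ be the variation measure of $\rho_i'$. By Assumption 3, all gains satisfy
$$0\le h\theta_{j,i}\le C\varepsilon,\qquad|\theta_{j,i}-\bar\theta_{j,i}|\le\mu_i(\mathcal I_{j,i})/\lambda_i,\tag{6}$$
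and, for each $\delta>0$,
$$\theta_{j,i}\to0\ \text{ as }\varepsilon\to0,\ \text{ uniformly over steps with }|c_i(x_j)|\ge\delta.\tag{7}$$

We first estimate solutions of the linear recursion
$$w_{j+1}=w_j-hB_j\Theta_jDc(x_j)w_j+r_j.\tag{8}$$

**Lemma 3.** Consider consecutive steps with $x_j$ in the ball $\Omega$ of a chart. Set $\eta_j=h(\Theta_jDc(x_j)w_j)_P$ and $\beta_j=h+h\sum_{i\notin P}\theta_{j,i}$. Then
$$\|w_{j+1}\|_{x_{j+1}}+|\eta_j|_1\le\|w_j\|_{x_j}+C(\beta_j|w_j|+|r_j|),\qquad\sum_j\beta_j\le C.$$

*Proof.* Let $a_j=Dc_P(x_j)w_j$. Up to errors $O(\beta_j|w_j|+|r_j|)$, we have
$$w_{j+1}=w_j-B_P(x_j,m_j)\eta_j,\qquad a_{j+1}=a_j-W_{PP}(x_j,m_j)\eta_j.$$
For small $\varepsilon$, $m_j$ is close to $M(\bar x)$. By (6) and Lemma 2.1, $V(a_j)$ decreases by at least $\frac12|\eta_j|_1$, while $|w_j|$ increases by at most $(K/2-1)|\eta_j|_1$, up to the same errors. This proves the first inequality.

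For the second, the indices outside $I(\bar x)$ are handled by (7). For a crossed surface, $g_{j,i}$ has a fixed sign and is bounded away from zero. Hence $m_{j,i}$ is monotone in $j$, and each point lies in at most two of the intervals $\mathcal I_{j,i}$. By (6),
$$h\theta_{j,i}\le Ch\theta_{j,i}|g_{j,i}|\le C|\Delta m_{j,i}|+C\varepsilon\mu_i(\mathcal I_{j,i}),$$
and the right-hand side has a bounded sum. ∎

The next lemma shows that the velocity of a run almost solves its own sensitivity equation. This is where $h=o(\lambda)$ is essential.

**Lemma 4.** The following hold for any gains.

1. Solutions of (8) satisfy
$$\max_j|w_j|+\sum_jh|\Theta_jDc(x_j)w_j|\le C\Big(|w_0|+\sum_j|r_j|\Big).$$
The same holds if a term $hA_jw_j$ with $A_j$ bounded is added to (8).
2. The sequences $m_j$ and $v_j$ have uniformly bounded variation.
3. The sequence $w_j=v_j$ solves (8) with $\sum_{j\in J}|r_j|\le C(h|J|+\varepsilon)$ for every set $J$ of steps.

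*Proof.* Cover the compact set containing the runs by the interiors of finitely many charts. Since the speed is bounded, each run splits into a bounded number of pieces, each contained in one chart. Lemma 3 and Grönwall's inequality give 1).

Since $|\Delta m_j|\le C\varepsilon$, Taylor's formula gives
$$v_{j+1}-v_j=-hB_j\bar\Theta_jDc(x_j)v_j+O(h+\varepsilon|\Delta m_j|).$$
By 1), $\sum|\Delta m_j|\le C(1+\varepsilon\sum|\Delta m_j|)$. For small $\varepsilon$ this proves 2), and also 3) for the secant gains. In particular, $g_j$ has uniformly bounded variation.

By (6), replacing $\bar\Theta_j$ with $\Theta_j$ changes the remainders by a total of at most
$$C\varepsilon+C\varepsilon\sum_i\int\sum_{j:\,\xi\in\mathcal I_{j,i}}|g_{j,i}|\;d\mu_i(\xi).$$
Fix $\xi$, and list in order the steps with $\xi\in\mathcal I_{j,i}$ and $g_{j,i}\neq0$. Two successive steps in this list have the same sign only if the first ends at $\xi$ and the second starts there. Hence no three successive steps have the same sign. The inner sum is therefore at most twice the sum of $\max_j|g_{j,i}|$ and the variation of $g_{\cdot,i}$. This proves 3). ∎

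### C. The exact flow

We need a continuous-time counterpart of Lemma 3.

**Lemma 5.** Fix a chart. Let $e$ and $a$ be BV functions on an interval, with values in $\mathbb R^n$ and $\mathbb R^P$, and let $\eta$ be a finite $\mathbb R^P$-valued measure. Suppose that, off a countable set,
$$de=-\hat B\,d\eta+r\,dt,\qquad da=-\hat W\,d\eta+\tilde r\,dt,\qquad a_i\,d\eta_i\ge0.$$
Here $(\hat B(t),\hat W(t))$ is an average of pairs $(B_P,W_{PP})(x,m)$ with $x\in\Omega$ and $m\in M(\bar x)$. Then $E=|e|+KV(a)$ satisfies, off a countable set,
$$dE+|d\eta|_1\le C(|r|+|\tilde r|)\,dt.$$

*Proof.* We use the convex chain rule for BV functions, as in [16]. Let primes denote densities with respect to a measure dominating all the measures involved. At almost every non-atom, these densities are limits of both left and right difference quotients. The subgradient inequality on both sides then gives $(V\circ a)'=\langle\sigma,a'\rangle$ for *every* $\sigma\in\partial V(a)$. Likewise, $|e|'\le|e'|$.

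Choose $\bar W\in\mathcal W$ close to $\hat W$ as in the definition of a chart, and choose $\sigma$ by Lemma 2.2. Then $\langle\sigma,\hat W\eta'\rangle\ge\frac12|\eta'|_1$, and the choice of $K$ gives the claim. ∎

From now on, we identify runs with their piecewise constant interpolants.

**Proposition 1.** System (1) has a unique solution $(x,m)$ for each initial state, and $m$ is BV, uniformly on bounded sets of initial states. If $x_0^k\to x(0)$ and $\varepsilon(\pi^k)\to0$, then $x^k\to x$ uniformly and $m^k\to m$ in $L^1$. On bounded sets, any two solutions satisfy
$$\sup_t|x-\tilde x|+\int_0^T|m-\tilde m|\,dt\le C|x(0)-\tilde x(0)|.\tag{9}$$

*Proof.* By Lemma 4.2 and Helly's theorem, a subsequence of runs converges, uniformly in $x$ and pointwise in $m$. The limit solves (1).

Suppose that two solutions agree up to time $t_0$, and take a chart at $x(t_0)$. Just after $t_0$, their multipliers agree for $i\notin P$, because both solutions leave each crossed surface on the same side. Apply Lemma 5 with
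$$e=x-\tilde x,\qquad a=c_P(x)-c_P(\tilde x),\qquad d\eta=(m-\tilde m)_P\,dt.$$
The sign condition is the monotonicity of the step function. The matrices $\hat B$ and $\hat W$ are averages over the segment from $\tilde m$ to $m$, and the remainders are $O(|e|)$. Grönwall's inequality gives $e=0$ and $\eta=0$ just after $t_0$. This proves uniqueness, and hence convergence of the whole sequence.

Finally, let the initial state of a run move along a segment with parameter $s$. For almost every $s$, the derivative $Y_j=\partial_sx_j$ solves (3), and $\partial_sm_j=\Theta_jDc(x_j)Y_j$. This uses conservativity of $\mathcal J_f$ and the fact that $\rho_i$ has only countably many kinks. Integrating Lemma 4.1 over $s$ and passing to the limit gives (9). ∎

Let $\varphi_t$ denote the flow. Fix a Lipschitz path $\gamma:[0,1]\to\mathbb R^n$, and set
$$x(t,s)=\varphi_t(\gamma(s)),\qquad v=\partial_tx,\qquad y=\partial_sx.$$
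Let $m(t,s)$ be the corresponding multiplier. The next result describes the exact sensitivity $y$ at *all* times, however the events are distributed.

**Proposition 2.** For almost every $s$, the functions $y,v,m$ are BV in $t$. Moreover, there are a countable set $\Gamma_s\subset(0,T)$ and a finite measure $\nu$ with the following properties.

1. Off $\Gamma_s$, we have $dy=Ay\,dt-B(x,m)\,d\nu$ for every measurable selection $A\in\mathcal J_f(x)+\partial_xH(x,m)$, and $\nu_i$ is concentrated on $\{0<m_i<\bar m_i\}$.
2. At each $t\notin\Gamma_s$, both $y$ and $m$ are continuous, and $y(t)$ is tangent at $x(t)$.
3. For every $t\in(0,T)$, there are $\kappa\in\mathbb R$ and a vector $z$ tangent at $x(t)$ such that $y(t\pm)=z-\kappa v(t\pm)$.
4. We have $y(0+)=\gamma'(s)$ and $y(T-)=\frac d{ds}\varphi_T(\gamma(s))$. These vectors are tangent at $x(0)$ and $x(T)$, respectively.

*Proof.* See Appendix B. ∎

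Property 3 says that every jump of the sensitivity comes from a shift in time. By Lemma 4.3, the scheme reproduces time shifts correctly. Lemma 5 controls the remaining times, and this leads to our main result.

### D. Main result

**Theorem 1.** Under Assumptions 1–3, the limit set $\mathcal D$ in (4) is a conservative Jacobian of $\varphi_T$.

*Proof.* See Appendix C. ∎

**Corollary 1.** Let $\chi:\mathbb R^{n_p}\to\mathbb R^n$ be $C^1$. For almost every $p$,
$$Z^kD\chi(p^k)\to D(\varphi_T\circ\chi)(p)$$
whenever $p^k\to p$, $\varepsilon(\pi^k)\to0$, and $Z^k\in\mathcal J^{\pi^k}(\chi(p^k))$.

*Proof.* The map $\mathcal D(\chi(p))D\chi(p)$ is conservative for $\varphi_T\circ\chi$, so it is the singleton of the derivative almost everywhere. The matrices $Z^k$ are bounded by Lemma 4.1. ∎

The range of $\chi$ may have any dimension. In particular, it may consist entirely of initial states whose trajectories graze a surface or meet an intersection.

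## V. Optimization scheme

Consider the exact cost $\mathcal C(p)=\ell(\varphi_T(\chi(p)))$, with $\ell$ and $\chi$ of class $C^1$. By Theorem 1 and the chain rule,
$$\mathcal G(p)=\operatorname{conv}\{D\chi(p)^\top Z^\top\nabla\ell(\varphi_T(\chi(p))):Z\in\mathcal D(\chi(p))\}$$
is a conservative gradient of $\mathcal C$. We call $p$ *critical* if $0\in\mathcal G(p)$. Local minimizers are critical, and $\mathcal G=\{\nabla\mathcal C\}$ almost everywhere.

**Algorithm 1** (Gradient descent with vanishing smoothing). Given $p^0$, step sizes $\alpha_k>0$, and discretizations $\pi^k$, repeat for $k=0,1,\dots$:

1. Simulate (2) from $\chi(p^k)$ with discretization $\pi^k$.
2. Backpropagate through (3) to obtain $d^k=D\chi(p^k)^\top Y_N^\top\nabla\ell(x_N)$.
3. Set $p^{k+1}=p^k-\alpha_kd^k$.

**Theorem 2.** Suppose that $\varepsilon(\pi^k)\to0$, $\sum\alpha_k=\infty$, $\sum\alpha_k^2<\infty$, and $\sup_k|p^k|<\infty$. Then some accumulation point of $p^k$ is critical. If the critical values of $\mathcal C$ have empty interior, then all accumulation points are critical and $\mathcal C(p^k)$ converges.

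*Proof.* The vectors $d^k$ are bounded. By (4), $\operatorname{dist}(d^k,\mathcal G(\bar p))\to0$ along any subsequence with $p^k\to\bar p$. Under these conditions, [17, Theorem 3.1] shows that time shifts of the interpolated iterates have subsequences converging to solutions of $\dot p\in-\mathcal G(p)$. These solutions stay in the compact set of accumulation points.

Conservativity gives $\frac d{dt}\mathcal C(p)=-|\dot p|^2$ almost everywhere along any solution. Hence $\dot p(t_l)\to0$ for some sequence of times, and the closed graph of $\mathcal G$ yields a critical accumulation point.

The same identity shows that $\mathcal C$ decreases strictly from noncritical points. This descent property and the density of noncritical values are the remaining hypotheses of [17, Theorem 3.2], which gives the last claim. ∎

## VI. Extension to unilateral constraints

Let $H(x,m)=-B(x)m$, where $B$ is $C^2$, and let $f$ and $B$ have linear growth. Suppose that Assumption 2 holds with $P=I(\bar x)$ at every point. For $i$ in a set $\mathcal U$, replace the relay law by
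$$c_i(x)\le0,\qquad m_i\ge0,\qquad m_ic_i(x)=0.$$
For these indices, we use unbounded profiles whose truncations $\min(\rho_i,\bar m)$ satisfy Assumption 3. Examples are $\max(\xi,0)$ and the softplus function. This setting includes penalized sweeping processes and projected dynamical systems with independent active constraints.

Let $\mathcal X=\{c_{\mathcal U}\le0\}$, and define $\mathcal D$ on $\mathcal X$ by (4) with $x_0^k\in\mathcal X$.

**Theorem 3.** Suppose that the constrained system has a solution on $[0,T]$ with bounded multipliers from every point of $\mathcal X$. Then this solution is unique, and $\varphi_T$ is locally Lipschitz on $\mathcal X$. The map $\mathcal D$ has nonempty values, closed graph, and local bounds, and (5) holds along every absolutely continuous path in $\mathcal X$.

*Proof.* A solution with $|m|\le R$ also solves (1) if we set $\bar m_i=\bar m>R$ for $i\in\mathcal U$. This gives uniqueness. Fix such a solution, and cover its trajectory by the interiors of finitely many charts. These charts can be chosen independently of $\bar m$.

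Consider runs with truncated profiles, initial states $x_0^k\in\mathcal X$ converging to $x(0)$, and $\varepsilon(\pi^k)\to0$. We claim that $\limsup_k\max_j|m_j^k|\le R_1$, with $R_1$ independent of $\bar m$.

We may pass to a subsequence along which $m^k\to m$ almost everywhere. Cover $[0,T]$ by finitely many windows of length at most $\delta$, each lying in one chart and starting either at $0$ or at a time where $m^k\to m$ and $|m|\le R$. At the start of a window, $m^k$ and $v^k$ are eventually bounded independently of $\bar m$. At time $0$ this holds because $m_{0,i}^k\le\rho_i(0)$ for $i\in\mathcal U$.

Apply Lemma 3 to $w_j=v_j$ with the secant gains. The variation of $m^k_P$ in the window is at most the chart norm of the starting velocity, plus $C\delta+o(1)$. Only $C$ depends on $\bar m$, and we choose $\delta\le1/C$. The other components of $m^k$ converge uniformly to their constant values. The claim follows.

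Now take $\bar m>\max(R,R_1)+1$. Runs with small $\varepsilon$ that start in $\mathcal X$ near $x(0)$ never reach the truncation level. They therefore coincide with the untruncated runs, and so do their Jacobians. Their limits have $m_i<\bar m$ for $i\in\mathcal U$, so these limits stay in $\mathcal X$ and solve the constrained system. Proposition 1 and Theorem 1 thus apply near each point of $\mathcal X$. ∎

## VII. Examples

### A. The step-size condition is necessary

Consider $\dot x=b-m$ with $b>1$, $c(x)=x$, $\bar m=1$, and the clipped linear profile. For $x_0\in(-bT,0)$, the exact derivative is $\varphi_T'(x_0)=1-1/b$.

Fix $\kappa\in(0,1]$ and let $h=\kappa\lambda$. Using one-sided derivatives at the kinks, each factor in (3) equals $1$ or $1-\kappa$. The computed derivative therefore lies in the closed set $\{0\}\cup\{(1-\kappa)^l:l\ge0\}$. If $1-1/b$ is outside this set, the error stays bounded away from zero at every such $x_0$ as $\lambda\to0$. Hence no fixed ratio $h/\lambda$ suffices.

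### B. Infinitely many events

Consider $\dot x=b(t)-m$ with the same $c$ and $\bar m$, and with $T>1$. Let $b=0$ for $t\le1$, and let $b(t)=e^{-1/(t-1)}\sin\frac1{t-1}$ for $t>1$.

Every trajectory with $x_0\in(0,1)$ reaches the surface at time $x_0$. It rests there until $t=1$ with the degenerate multiplier $m=0$. For $t>1$, it equals $\hat b(t)-\max_{[1,t]}\hat b$, where $\hat b(t)=\int_1^tb$. Each positive lobe of $b$ has larger area than the preceding negative lobe, so sliding and free motion alternate infinitely often near $t=1$. Thus an open set of initial states lies outside any analysis based on finitely many events. Assumptions 1 and 2 hold, and Theorem 1 applies.

## VIII. Conclusion

We proved that backpropagation through a smoothed Euler scheme is consistent for discontinuous systems with intersecting switching surfaces, provided that the time step is small relative to the smoothing widths. Grazing, sliding, simultaneous events, and accumulations of events need not be excluded.

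Our result gives no convergence rate. It does not cover impacts, isotropic friction cones, or linearly dependent sliding constraints, which are natural next steps.

## Appendix

### A. Proof of Lemma 1

In case 2, take for $V$ a large multiple of $\sum_i\omega_i|a_i|$, and take $\tau_0\le1/\max W_{ii}$.

For case 1, we use the finite-length property of [14] and include a short proof. For finitely many orthogonal projections in a Euclidean space, every finite sequence $a^0,\dots,a^L$ generated by them satisfies
$$\sum_l|a^{l+1}-a^l|\le C\big(|a^0|^2-|a^L|^2\big)^{1/2}.\tag{10}$$
We argue by induction on the number of projections. After removing the component in the common fixed space, we may assume that this space is $\{0\}$.

Split the sequence into minimal blocks that use every projection, followed by a remainder that does not. By induction and Pythagoras' theorem, each block and the remainder satisfy (10) with a common constant. A block visits the range of every projection, so its initial norm is at most a constant times its length. Each block therefore contracts the norm by a fixed factor. If there is at least one block, summing a geometric series bounds the total length by $C|a^0|$. The loss of norm in the first block then gives (10).

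Now equip $\mathbb R^P$ with the inner product given by $S^{-1}$. The map $\Pi_ia=a-a_iS_{Pi}/S_{ii}$ is the orthogonal projection onto $\{a_i=0\}$. Let $V_0(a)$ be the supremum of the lengths of the sequences generated from $a$ by the $\Pi_i$. By (10), $V_0$ is finite. It is a norm, and
$$V_0(\Pi_ia)\le V_0(a)-|a_i|/\sqrt{S_{ii}}.$$
Finally, $a-\tau a_iW_{Pi}=(1-\tau W_{ii})a+\tau W_{ii}\Pi_ia$. By convexity, a large multiple of $V_0$ satisfies (b) with $\tau_0\le1/\max W_{ii}$. ∎

### B. Proof of Proposition 2

Let $\mathcal R=(0,T)\times(0,1)$. By Proposition 1, $x$ is Lipschitz and $m\in BV(\mathcal R)$. Moreover, (9) gives $|\partial_sm|((0,T)\times Q)\le C|Q|$ for Borel sets $Q$. We can therefore disintegrate $\partial_sm=\nu_s\otimes ds$, and we take $\nu=\nu_s$.

Let $\mathcal S$ be the approximate discontinuity set of $m$, and let $\tilde m$ be the approximate limit off $\mathcal S$. We use the following results from [18].

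- Up to an $\mathcal H^1$-null set, $\mathcal S$ is covered by countably many $C^1$ curves (Theorem 3.78).
- Off $\mathcal S$, the usual chain rule holds for $C^1$ functions of $(x,m)$ (Theorem 3.96), and $Dm_i$ vanishes on $\{\tilde m_i\in\{0,\bar m_i\}\}$ (Proposition 3.92).
- If $\partial_ty$ is a finite measure, then almost every slice $y(\cdot,s)$ is BV, and $\partial_ty=dy(\cdot,s)\otimes ds$ (Theorem 3.103).
- For almost every $s$, the slice $m(\cdot,s)$ is continuous and equal to $\tilde m$ at every $t$ with $(t,s)\notin\mathcal S$ (Theorem 3.108).

*Step 1: the sensitivity equation.* We have $\partial_ty=\partial_sv$ and $v=f(x)+H(x,m)$. Thus $\partial_ty$ is a finite measure, and off $\mathcal S$,
$$\partial_ty=\big(\partial_s(f\circ x)+\partial_xH\,y\big)\,dt\,ds-B(x,\tilde m)\,\partial_sm.$$
By conservativity and Fubini's theorem, at almost every $(t,s)$ we have $\partial_s(f\circ x)=Jy$ for all $J\in\mathcal J_f(x)$. Slicing proves property 1 off the section of $\mathcal S$ at $s$.

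*Step 2: behavior along graphs.* Let $\tau$ be a Lipschitz function of $s$, and let $z(s)=\frac d{ds}x(\tau(s),s)$. For almost every $s$ with $0<\tau(s)<T$, we claim that $z(s)$ is tangent at $x(\tau(s),s)$ and
$$z(s)=y(\tau(s)\pm,s)+\tau'(s)\,v(\tau(s)\pm,s).\tag{11}$$
Tangency holds because the Lipschitz function $s\mapsto c_i(x(\tau(s),s))$ has zero derivative almost everywhere on its zero set.

For (11), consider $\delta^{-1}\int_0^\delta x(\tau(s)\pm r,s)\,dr$, locally in $s$. As $\delta\downarrow0$, it converges uniformly to $x(\tau(s),s)$. Its derivative is the corresponding average of $y+\tau'v$, which converges boundedly almost everywhere to the right-hand side of (11). This proves the claim. The one-sided versions with $\tau\equiv0$ and $\tau\equiv T$ give property 4.

*Step 3: nontangential contacts are rectifiable.* Fix $i$, and set $w=c_i\circ x$ and $u_i=\partial_sw$. Let $L$ be a Lipschitz constant of $w$. For a rational interval $J\subset(0,T)$, a rational $\delta>0$, and a choice of sign, let
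$$Q=\{s:\pm u_i(t,s)\ge\delta\text{ for almost all }t\in J\}.$$
Let $s$ be a density point of $Q$. Integrating $u_i$ in $s$, we find an integer $l$ such that
$$|w(t,s')-w(t,s)|\ge\tfrac\delta2|s'-s|\qquad\text{whenever }|s'-s|\le1/l.$$
This holds for almost all $t\in J$, and by continuity for all $t\in J$.

Up to a null set, $Q$ is thus a countable union of sets $Q'$ on which this inequality holds for every pair $s,s'$. Any two zeros $(t,s),(t',s')\in J\times Q'$ of $w$ satisfy $\frac\delta2|s-s'|\le L|t-t'|$. These zeros therefore lie on a Lipschitz curve. Let $\mathcal Z$ be the union of these zero sets over all choices.

*Step 4: the set $\Gamma_s$.* Up to an $\mathcal H^1$-null set, $\mathcal S\cup\mathcal Z$ is covered by countably many $C^1$ curves. The null set projects to a null set of values of $s$. By Sard's theorem in one variable, so do the points at which a curve is parallel to the $t$-axis. Near all other points, the curves are graphs over $s$.

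Hence there are countably many Lipschitz functions $\tau_l$ such that, for almost every $s$, the section of $\mathcal S\cup\mathcal Z$ is contained in
$$\Gamma_s:=\{\tau_l(s):l\in\mathbb N\}\cap(0,T).$$
At the times in $\Gamma_s$, property 3 follows from (11).

*Step 5: the remaining times.* Let $t\notin\Gamma_s$. Then $m$ is continuous at $t$. Set $\mathcal F=\{i:0<m_i(t)<\bar m_i\}$. For $i\in\mathcal F$, the function $c_i(x(\cdot,s))$ vanishes near $t$. Hence $\mathcal F$ is contained in the set $P$ associated with $x(t)$. Moreover, $u_i=0$ almost everywhere on $\{c_i\circ x=0\}$, so for almost every $s$ we also have $u_i(t\pm)=0$.

By property 1, the jump of $y$ at $t$ is $-B_{\mathcal F}\nu_{\mathcal F}(\{t\})$. Multiplying by $Dc_{\mathcal F}$ gives $W_{\mathcal F\mathcal F}\nu_{\mathcal F}(\{t\})=0$. By Lemma 2.3, $y$ is continuous at $t$.

If $c_i(x(t,s))=0$ and $u_i(t,s)\ne0$, this continuity would place $s$ in one of the sets $Q$ of Step 3, with $t\in J$. Outside a null set of $s$, it would follow that $(t,s)\in\mathcal Z$, a contradiction. This proves property 2, and property 3 holds at $t$ with $\kappa=0$. ∎

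### C. Proof of Theorem 1

By Lemma 4.1, $\mathcal D$ has nonempty values and is locally bounded. A diagonal argument shows that its graph is closed. It remains to prove (5) for a Lipschitz path $\gamma$.

Fix $s$ as in Proposition 2, and drop it from the notation. Let $x_0^k\to\gamma(s)$ and $\varepsilon(\pi^k)\to0$. Let $Y^k$ be vector solutions of (3) with $Y_0^k=\gamma'(s)$, and set $U^k=Dc(x^k)Y^k$. By Lemma 4 and Helly's theorem, we may pass to a subsequence such that:

- $Y^k\to Y$ at every $t\in[0,T]$, with $Y$ BV;
- $m^k\to m$ and $v^k\to v$ at all but countably many times;
- $A^k\to A$ weak-$*$ in $L^\infty$;
- $\Theta^kU^k\,dt\to\hat\nu$ and $|\Theta^kU^k|\,dt+|dm^k|\to\omega$ weakly as measures.

Since $\mathcal J_f$ has closed graph and convex values, $A\in\mathcal J_f(x)+\partial_xH(x,m)$ almost everywhere. Set
$$e=Y-y,\qquad U=Dc(x)Y,\qquad u=Dc(x)y.$$
By Proposition 2.4, it suffices to show that $Y(T)=y(T-)$.

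*Step 1: the error off a countable set.* Suppose that $\omega(\{t\})=0$. On a sufficiently small interval around $t$, the oscillations of $Y^k$ and $m^k$ are arbitrarily small for all large $k$. This has two consequences.

First, off the atoms of $\omega$, the limit of $B(x^k,m^k)\Theta^kU^k\,dt$ is $B(x,m)\,d\hat\nu$. Second, if $U_i(t)\ne0$, then $U_i^k$ has the sign of $U_i(t)$ near $t$, and so does $\hat\nu_i$. Therefore, off a countable set,
$$dY=AY\,dt-B(x,m)\,d\hat\nu,\qquad U_i\,d\hat\nu_i\ge0.$$

By (7), $\hat\nu_i$ is concentrated on $\{c_i(x)=0\}$. Proposition 2.2 then gives $u_i\,d\hat\nu_i=0$ off $\Gamma_s$.

At almost every time with $0<m_i<\bar m_i$, Assumption 3 gives $\theta_i^k\to\infty$. Since $\int\theta_i^k|U_i^k|\,dt\le C$, Fatou's lemma shows that $U_i=0$ almost everywhere on this set. Hence $U_i$ vanishes at every point of the set where $Y$ and $m$ are continuous. By Proposition 2.1–2.2, $U_i\,d\nu_i=u_i\,d\nu_i=0$ off a countable set.

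Let $\eta=\hat\nu-\nu$, and apply Proposition 2.1 with the selection $A$. Off a countable set, we obtain
$$de=Ae\,dt-B(x,m)\,d\eta,\qquad(U_i-u_i)\,d\eta_i\ge0.\tag{12}$$

*Step 2: the error across a single time.* Take a chart, and let $x(t)$ lie in the interior of its ball. Let $z$ be tangent at $x(t)$, and let $\kappa\in\mathbb R$. With $Q=P\cap I(x(t))$ and $\dagger$ denoting the pseudoinverse, define
$$\zeta(x)=z-Dc_Q(x)^\dagger Dc_Q(x)z.$$
This field is $C^1$, and it satisfies $Dc_Q\zeta=0$ and $\zeta(x(t))=z$. Consider the sequence
$$w_j=Y_j^k-\zeta(x_j^k)+\kappa v_j^k$$
on the steps within time $\delta$ of $t$. It solves (8), and its remainders have four contributions.

- The terms $hA_jY_j$ and the increments of $\zeta$ contribute $O(\delta)+o(1)$ in total.
- The velocity contributes $O(\delta)+o(1)$, by Lemma 4.3.
- The terms $h\theta_{j,i}\langle\nabla c_i,\zeta\rangle(x_j)$ vanish for $i\in Q$. For $i\notin I(x(t))$ and small $\delta$, they contribute $o(1)$ by (7).
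- For $i\in I(x(t))\setminus P$, tangency of $z$ gives $\langle\nabla c_i,\zeta\rangle(x_j)=O(\delta)+o(1)$. Since $\sum_jh\theta_{j,i}\le C$ by Lemma 3, these terms also contribute $O(\delta)+o(1)$.

Apply Lemma 3 and let $k\to\infty$. The function $w=Y-\zeta(x)+\kappa v$ then satisfies
$$\|w(t'')\|_{x(t'')}\le K_t\|w(t')\|_{x(t')}+C\delta\tag{13}$$
for $t'<t''$ in $[t-\delta,t+\delta]\cap[0,T]$. If $\kappa\neq0$, we require that $v^k\to v$ at $t'$ and $t''$. The constant $K_t$ is independent of $\delta$. If $I(x(t))\subset P$, then $\beta_j\le2h$ for large $k$, and we can take $K_t=1$.

For $t\in(0,T)$, choose $z$ and $\kappa$ by Proposition 2.3. Then $w(t\pm)=e(t\pm)$, and letting $\delta\downarrow0$ in (13) gives
$$\|e(t+)\|_{x(t)}\le K_t\|e(t-)\|_{x(t)}.\tag{14}$$
At the endpoints, take $\kappa=0$ and choose $z$ by Proposition 2.4. Using $t'=0$ at the left endpoint and $t''=T$ at the right endpoint, we obtain
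$$e(0+)=0,\qquad|Y(T)-y(T-)|\le C|e(T-)|.\tag{15}$$

*Step 3: the error vanishes.* Let $t_0$ be the largest time such that $e=0$ almost everywhere on $(0,t_0)$, and suppose that $t_0<T$. By (14) or (15), $e(t_0+)=0$.

Take a chart at $x(t_0)$. On a short interval $(t_0,t_1)$, the trajectory has left all crossed surfaces. Hence $I(x(t))\subset P$ there, and the components of $\eta$ outside $P$ vanish off a countable set. By (12), Lemma 5 applies with $a=Dc_P(x)e$ and remainders $O(|e|)$.

Thus $E=\|e\|_x$ satisfies $dE\le CE\,dt$ off a countable set. By (14) with $K_t=1$, all jumps of $E$ in $(t_0,t_1)$ are nonpositive. Therefore $E(t+)\le C\int_{t_0}^tE$, and Grönwall's inequality gives $E=0$ almost everywhere on $(t_0,t_1)$. This contradicts the choice of $t_0$.

We conclude that $e(T-)=0$. By (15), $Y(T)=y(T-)=\frac d{ds}\varphi_T(\gamma(s))$. The sequence defining an element of $\mathcal D(\gamma(s))$ was arbitrary, so (5) holds. ∎
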